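# L1-difference from one Haar transform and one CountSketch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson and Woodruff showed that the L1-difference of two vectors in $\{-M,\dots,M\}^n$ can be sketched in nearly optimal space and nearly linear time. We give a short proof of their theorem from first principles, with better bounds: $O(\varepsilon^{-2}\log(nM))$ bits, $O(\log M)$ time per coordinate, and $O(\varepsilon^{-2})$ recovery time. The unary encoding of an integer has only logarithmically many nonzero Haar coefficients. We hash these into one array of counters and output a sum of squares.

## 1. The problem and the result

**Sketching.** Alice and Bob share randomness and hold $x,y\in\{-M,\dots,M\}^n$, respectively. Each outputs a sketch. From the sketches alone, a third party must compute $Z$ such that

$$\Pr\big[\,|Z-\|x-y\|_1|\le\varepsilon\|x-y\|_1\,\big]\ge 2/3. \tag{1}$$

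Adding $M$ to every entry does not change $x-y$, so we take $x,y\in\{0,\dots,2M\}^n$ from now on.

**Streaming.** The $2n$ updates $(i,x_i)$ and $(i,-y_i)$ arrive in arbitrary order. After one pass, the algorithm must output $Z$ satisfying (1).

These are the models of Nelson and Woodruff [NW09]. As there, time counts arithmetic and bitwise operations on words of $\Omega(\log(nM))$ bits. Logarithms in asymptotic bounds are taken to be at least $1$. Also as there, we assume $n^{-1/2}\le\varepsilon\le1$. For smaller $\varepsilon$, the vectors themselves fit in $O(\varepsilon^{-2}\log M)$ bits.

**Theorem 1.** *Both problems can be solved within the worst-case bounds in the last column below.*

The middle column is the main result of [NW09, Theorems 10 and 11]. Constant factors are omitted, and
$$A=\log(1/\varepsilon),\qquad B=\log(\varepsilon^2nM),\qquad A'=A\log A\log\log A.$$

| Resource | Nelson–Woodruff | This paper |
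|---|---|---|
| Sketch size and streaming space, in bits | $\varepsilon^{-2}AB$ | $\varepsilon^{-2}\log(nM)$ |
| Time to produce a sketch | $nB\log(M/\varepsilon)$ | $n\log M$ |
| Third party's time | $\varepsilon^{-2}(B+A')$ | $\varepsilon^{-2}$ |
| Shared random bits | $\mathrm{polylog}(nM)$ | $\log(nM)$ |
| Stream update time | $B\log(M/\varepsilon)$ | $\log M$ |
| Stream preprocessing time | $\varepsilon^{-2}AB+\mathrm{polylog}(nM)$ | $\varepsilon^{-2}+\log(nM)$ |
| Stream postprocessing time | $\varepsilon^{-2}A'$ | $\varepsilon^{-2}$ |

Since $\log(nM)\le 2A+B\le 3AB$, Theorem 1 implies every bound of [NW09] over its whole parameter range.

### Previous results

Feigenbaum, Kannan, Strauss and Viswanathan [FKSV02] obtained $O(\varepsilon^{-2}\log(nM))$ bits, using unary encoding and specially designed range-summable random variables. This space is optimal for nearly all parameters of interest (see [KNW10] and [NW09, §1]), but each update takes $\Omega(\varepsilon^{-2})$ time. Ganguly and Cormode [GC07] obtained polylogarithmic update time with $\varepsilon^{-3}\mathrm{polylog}(nM)$ bits.

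I know of two routes to nearly optimal space together with polylogarithmic update time.

1. **Subsampling and sparse recovery.** The proof in [NW09] subsamples the unary encoding at logarithmically many rates, using a range-counting algorithm of Pavan and Tirthapura. It recovers one sample using two-level hashing, a limited-independence tail bound and Reed–Solomon decoding. It runs [FKSV02] in parallel to choose the rate.

2. **Separating heavy and light coordinates.** Nelson and Woodruff [NW10] and Ganguly and Kar [GK10] find and estimate the heavy coordinates, and handle the rest with Cauchy sketches and a geometric-mean estimator. They lose a factor $\log n$ in space. Kane, Nelson, Porat and Woodruff [KNPW11] reach optimal space with update time $O(\log^2(1/\varepsilon)\log\log(1/\varepsilon))$. Their proof adds an estimator based on roots of unity, FT-mollification and fast multipoint evaluation.

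The second route also handles arbitrarily many updates per coordinate, which neither [NW09] nor this paper does. The update time of [KNPW11] is incomparable with our $O(\log M)$.

### What is new

The contribution is the proof. It uses one hash function and one array, and assumes nothing beyond Chebyshev's inequality. It needs none of the tools in the two routes above, and no range-summable variables or prime numbers. As a by-product, it gives the space of [FKSV02] with an update time independent of both $\varepsilon$ and $n$.

The ingredients are known:

- Passing from $\ell_1$ to $\ell_2^2$ by unary encoding is the starting point of [FKSV02].
- The functions in Section 2 are the Faber–Schauder tents, familiar from the Lévy–Ciesielski construction of Brownian motion.
- The sketch in Section 3 is the CountSketch form [CCF02, TZ04] of the second-moment estimator of [AMS99]. Its hash function is of the prime-free type introduced by Dietzfelbinger [D96].
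- The closest precedent is Cormode, Garofalakis and Sacharidis [CGS06], who keep hashed sketches in the Haar domain to track large wavelet coefficients. Meng, Wang, Xu and Ogihara [MWXO21] use the Haar sparsity of intervals to build range-summable Gaussian variables.

To my knowledge, it has not been observed that these ingredients prove the Nelson–Woodruff theorem. We prove everything we need from them.

## 2. A sparse embedding of the line

Let $N=2^L$. For $a\in\{0,\dots,N-1\}$, define an integer vector $\varphi(a)$ with coordinates $0,\dots,2N-1$ as follows.

- Put $a$ in coordinate $0$.
- For each $j=0,\dots,L-1$, let $\ell=N/2^j$ and write $a=q\ell+r$ with $0\le r<\ell$. Put
$$2^{\lfloor j/2\rfloor}\min(r,\ell-r)$$
in coordinate $2^j+q$. If $j$ is odd, put the same value in coordinate $N+2^j+q$.
- Put $0$ everywhere else.

The coordinates named are distinct because $0\le q<2^j$. Thus $\varphi(a)$ has at most $2L+1$ nonzero entries, each at most $N$, and they can be listed in $O(L)$ time. Also $\varphi(0)=0$. The duplication for odd $j$ serves only to avoid a factor $\sqrt2$.

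**Lemma 2.** *For all $a,b\in\{0,\dots,N-1\}$, we have $\|\varphi(a)-\varphi(b)\|_2^2=N|a-b|$.*

*Proof.* Let $\mathcal P_j$ be the partition of $\{1,\dots,N\}$ into $2^j$ equal intervals. For $u\in\mathbb Z^N$, let $u(I)$ be the sum of $u$ over an interval $I$. Let $D_I(u)$ be the sum over the left half of $I$ minus the sum over the right half. Set
$$E_j=2^j\sum_{I\in\mathcal P_j}u(I)^2.$$
Applying $2(\alpha^2+\beta^2)=(\alpha+\beta)^2+(\alpha-\beta)^2$ to the two half-sums of each $I\in\mathcal P_j$ gives
$$E_{j+1}=E_j+2^j\sum_{I\in\mathcal P_j}D_I(u)^2.$$
Since $E_L=N\|u\|_2^2$, telescoping gives Parseval's identity for the Haar basis:

$$N\|u\|_2^2=\Big(\sum_t u_t\Big)^2+\sum_{j=0}^{L-1}2^j\sum_{I\in\mathcal P_j}D_I(u)^2. \tag{2}$$

Let $u^a$ consist of $a$ ones followed by $N-a$ zeros. Fix $j$, write $a=q\ell+r$ as above, and number the intervals of $\mathcal P_j$ from $0$. On interval $q$, the vector $u^a$ consists of $r$ ones followed by $\ell-r$ zeros, so $D_I(u^a)=\min(r,\ell-r)$. On every other interval it is constant, so $D_I(u^a)=0$.

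Hence $\varphi(a)$ lists $\sum_t u^a_t$ and all the numbers $2^{\lfloor j/2\rfloor}D_I(u^a)$, once for even $j$ and twice for odd $j$. In either case the squares of the multipliers of $D_I$ add up to $2^j$. As $D_I$ is linear, $\|\varphi(a)-\varphi(b)\|_2^2$ is the right side of (2) for $u=u^a-u^b$. This $u$ has $|a-b|$ nonzero entries, each $\pm1$, so the left side is $N|a-b|$. ∎

For example, when $N=4$ we have $\varphi(1)=(1,1,1,0,0,0,1,0)$ and $\varphi(3)=(3,1,0,1,0,0,0,1)$. Their squared distance is $8=4\cdot|1-3|$.

## 3. CountSketch

This section is standard and is included for completeness.

Let $U$ and $k$ be powers of two, and let $Q=2kU^3$. Choose a polynomial $g$ of degree at most $3$ with independent uniform coefficients modulo $Q$. For a key $t\in\{0,\dots,U-1\}$, let

$$H(t)=\big\lfloor (g(t)\bmod Q)/U^3\big\rfloor\in\{0,\dots,2k-1\}.$$

**Lemma 3.** *The values of $H$ at any four or fewer distinct keys are independent and uniform.*

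*Proof.* Fix a key $t$ and a set $V$ of at most three other keys. It suffices to show that $H(t)$ is uniform given the values of $H$ on $V$.

Let $P(X)=\prod_{v\in V}(X-v)$. Since $0<|P(t)|\le U^3$, the number $\gcd(P(t),Q)$ is a power of two that is at most $U^3$, so it divides $U^3$. Hence $\lambda P(t)\equiv U^3\pmod Q$ for some integer $\lambda$. The map $g\mapsto g+\lambda P$ permutes the choices of $g$, leaves $H$ unchanged on $V$, and adds $1$ to $H(t)$ modulo $2k$. So, given $H$ on $V$, all values of $H(t)$ are equally likely. ∎

Split $H(t)$ into a bucket $h(t)=\lfloor H(t)/2\rfloor$ and a sign $\sigma(t)=(-1)^{H(t)}$. By Lemma 3, the buckets and signs of up to four distinct keys are all independent and uniform. Define the linear map $S:\mathbb Z^U\to\mathbb Z^k$ by

$$(Sz)_c=\sum_{t:\,h(t)=c}\sigma(t)z_t,\qquad c=0,\dots,k-1.$$

**Lemma 4.** *If $k\ge6/\varepsilon^2$, then for every $z$, with probability at least $2/3$,*
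$$\big|\|Sz\|_2^2-\|z\|_2^2\big|\le\varepsilon\|z\|_2^2.$$

*Proof.* The case $z=0$ is trivial. Let $X_{st}=\sigma(s)\sigma(t)\mathbf 1[h(s)=h(t)]$. Expanding the squares gives

$$\|Sz\|_2^2-\|z\|_2^2=2\sum_{s<t}X_{st}z_sz_t. \tag{3}$$

We have $\mathbf E X_{st}=0$ and $\mathbf E X_{st}^2=1/k$. If $\{s,t\}\ne\{s',t'\}$, some key belongs to only one of the two pairs. Its sign is independent of all other factors in $X_{st}X_{s't'}$, so $\mathbf E[X_{st}X_{s't'}]=0$. Therefore (3) has mean zero and variance

$$\frac4k\sum_{s<t}z_s^2z_t^2\le\frac2k\|z\|_2^4.$$

By Chebyshev's inequality, the failure probability is at most $2/(k\varepsilon^2)\le1/3$. ∎

## 4. Proof of Theorem 1

Let $N,U,k$ be the least powers of two with
$$N>2M,\qquad U\ge2nN,\qquad k\ge6/\varepsilon^2.$$
Let $\Phi(x)\in\mathbb Z^U$ be the concatenation of $\varphi(x_1),\dots,\varphi(x_n)$, padded with zeros. The shared randomness consists of the four coefficients of $g$.

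**Sketching.** Alice outputs $S\Phi(x)$ and Bob outputs $S\Phi(y)$, each together with $N$. The third party returns

$$Z=\frac1N\,\|S\Phi(x)-S\Phi(y)\|_2^2 .$$

**Correctness.** Let $z=\Phi(x)-\Phi(y)$. By Lemma 2, $\|z\|_2^2=N\|x-y\|_1$. By linearity, $Z=\|Sz\|_2^2/N$. Lemma 4 now gives (1).

**Streaming.** Keep an array $C$ of $k$ counters, initially zero.

> On update $(i,v)$: for each nonzero entry $\varphi(|v|)_m$, let $t=2N(i-1)+m$ and add $\operatorname{sgn}(v)\,\sigma(t)\,\varphi(|v|)_m$ to $C_{h(t)}$.

In whatever order they arrive, the updates $(i,x_i)$ contribute $S\Phi(x)$ and the updates $(i,-y_i)$ contribute $-S\Phi(y)$. An update with $v=0$ correctly contributes nothing, since $\varphi(0)=0$. At the end $C=Sz$, and we output $\|C\|_2^2/N=Z$. Alice and Bob compute their sketches by the same routine, each on the $n$ entries of their own vector.

**Space and randomness.** We have $N\le4M$, $U\le16nM$ and $k\le12/\varepsilon^2\le12n$. So $\log Q=O(\log(nM))$, and $g$ takes $O(\log(nM))$ random bits. No counter ever exceeds $2n(2L+1)N$ in absolute value. Thus every integer used, including $\|C\|_2^2$, has $O(\log(nM))$ bits. The total space is $O(\varepsilon^{-2}\log(nM))$ bits.

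**Time.** Every integer fits in $O(1)$ words, so evaluating $H$ takes constant time. An update therefore takes $O(L)=O(\log M)$ time. Computing the parameters, drawing $g$ and clearing $C$ take $O(\varepsilon^{-2}+\log(nM))$ time. Since $\varepsilon^{-2}\le n$, producing a whole sketch takes $O(n\log M)$ time, including this setup. Computing $Z$ from $C$, or from the two sketches, takes $O(k)=O(\varepsilon^{-2})$ time. ∎
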